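\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\vphi}{\varphi}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Var}{Var}

\title[The Fleming-Viot spine by regeneration]{The spine of the Brownian Fleming-Viot process:\\ a proof by regeneration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Burdzy and Engl\"ander that the spine of the Brownian Fleming-Viot process converges, as the number $n$ of particles grows, to Brownian motion conditioned never to leave the domain. The proof applies to all bounded Lipschitz domains and gives a total variation bound of order $n^{-1/2}\log n$ on bounded time intervals.
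\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In many branching systems one line of descent outlives all the others. This line, the spine, is expected to move like the driving process conditioned on survival. We will be concerned with the particle system of \cite{BHM}, in which $n$ Brownian particles move in a bounded domain and a particle that hits the boundary is moved to the position of another one. Burdzy and Engl\"ander \cite{BE} identified the limit of the spine as $n\to\infty$, for domains with Lipschitz constant less than 1 and initial configurations kept away from the boundary. We will give a much shorter proof of their theorem, which needs neither restriction.

The proof in \cite{BE} divides the domain into small cubes and compares particles in the same cube over a short time interval. It requires heat kernel estimates near the boundary, a proof that the spine avoids the boundary, moment bounds for the number of branch points, and a limit theorem for conditioned Brownian bridges. None of these is used here. Apart from the existence of the spine, we quote only the standard comparison of the Dirichlet heat kernel with the first eigenfunction. The law of large numbers that we need is proved in half a page.

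The spine was constructed by Grigorescu and Kang \cite{GK} and, in general, by Bieniek and Burdzy \cite{BB}, who also found its limit for finite state spaces. Tough found the limit for reflected diffusions with soft killing, by way of a Wright-Fisher approximation on the time scale $n$; see the first arXiv version of \cite{Tough}. For two particles in an interval, the spine does not have the law of the conditioned process \cite{BEM}. The lifetime of the system is infinite under regularity assumptions on the boundary \cite{BBF,GK}, while a recent preprint \cite{LL} exhibits non-Lipschitz domains where it can be finite. Our argument allows for a finite lifetime.

Several of our ingredients come from earlier work. The principle that the future cannot distinguish between particles in the same state is the basis of \cite{BB}. An approximate form of it is the basis of \cite{BE}, where the spine is also controlled by estimating all lines of descent at once. We make the principle exact with the splitting technique of Athreya and Ney \cite{AN} and Nummelin \cite{Num}. Weighting the particles by the first eigenfunction is Tough's idea \cite{Tough}. Lemma \ref{lem:mv} is a version of the martingale estimates of Villemonais \cite{Vil} and of C\'erou, Delyon, Guyader and Rousset \cite{CDGR}. A related use of a system with one particle set aside appears in \cite{AD}. What appears to be new is the combination of exact regeneration with the fact that every line of descent regenerates within a time of order $\log n$.

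Section \ref{sec:outline} explains the idea informally, and Section \ref{sec:notation} collects the definitions and the two quoted results. Theorem \ref{thm:main} is stated and proved in Section \ref{sec:main}. The proof relies on estimates for a single unit of time, which are deferred to Section \ref{sec:est}. Section \ref{sec:general} treats other driving processes.

\section{Heuristic outline of the proof}\label{sec:outline}

A law of large numbers describes the past of a typical particle. The difficulty is that the spine is one particle among $n$, selected by the whole future, and so it need not be typical.

Cut time into blocks of unit length. Let $\vphi$ be the first Dirichlet eigenfunction, normalized to be a probability density. The transition density of killed Brownian motion over one block is at least $a\vphi(x)\vphi(y)$ for some $a>0$. Thus, with probability $a\vphi(x)$, a particle starting from $x$ survives the block and ends at a point drawn afresh from $\vphi$. If, in addition, no other particle jumps onto it, we call it \emph{renewed}. Let $f$ be a functional of the path on $[0,1]$. The proof consists of three observations.

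(A) Every line of descent is soon renewed. The total $\vphi$-weight of the lines that have never been renewed shrinks by a constant factor in each block. After $O(\log n)$ blocks no such line is left, so the spine has been renewed as well.

(B) The particles renewed in a given block have exactly exchangeable futures. Hence, at its last renewal among these blocks, the spine inherits the past of a uniformly chosen renewed particle.

(C) The renewed particles form a $\vphi$-weighted sample of the population. The $\vphi$-weighted average of $f$ over the population starts close to the expectation of $f$ for the conditioned process, and it moves by only $O(n^{-1/2})$ in each block.

At no point do we need to know where the spine is, or how often it branches.

\section{Notation, definitions and known results}\label{sec:notation}

Let $\Lambda\subset\R^d$ be a bounded connected open set with Lipschitz boundary. The Lipschitz constant is arbitrary. Under $\P_x$, the process $B$ is Brownian motion starting from $x$, and $\tau$ is its exit time from $\Lambda$. We write $[n]=\{1,\dots,n\}$, $\E(Y;A)=\E(Y\bone_A)$ and $C[0,t]=C([0,t],\R^d)$. A function on $C[0,t]$ is applied to longer paths by restricting them to $[0,t]$.

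\subsection{The particle system and its spine}

Fix $n\geq2$ and $\x=(x_1,\dots,x_n)\in\Lambda^n$, and let $\mu_n=\frac1n\sum_i\delta_{x_i}$. Particle $i$ is given a Brownian motion $W^i$ starting from $0$ and a sequence $U^i_1,U^i_2,\dots$ of uniform elements of $[n]\setminus\{i\}$. All these objects are independent. The particle starts at $x_i$ and follows the increments of $W^i$. When it hits $\partial\Lambda$ for the $l$-th time, it jumps to the current position of particle $U^i_l$, the \emph{target} of the jump. Since $\tau$ has no atoms, two particles never jump simultaneously, a.s. Let $\tau_1<\tau_2<\dots$ be the jump times, $\tau_0=0$ and $\tau_\infty=\lim_j\tau_j$. The positions $\X_t=(X^1_t,\dots,X^n_t)$, $t<\tau_\infty$, form the Fleming-Viot process. Its law is denoted by $\P_\x$.

After a jump, the jumping particle and its target are both regarded as descendants of the target. Thus particle $k$ at time $t$ has one ancestor at every earlier time. The positions of these ancestors form a continuous path $H^k_t\in C[0,t]$.

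The following result holds for every right continuous strong Markov driving process whose exit time is positive, finite and has no atoms. It does not require $\tau_\infty=\infty$.

\begin{theorem}[{\cite[Thm.~3.1]{BB}}]\label{thm:spine}
Almost surely, for every $t<\tau_\infty$, exactly one of the particles present at time $t$ has descendants at all times in $(t,\tau_\infty)$.
\end{theorem}

Let $\chi(t)$ be the label of this particle. The \emph{spine} is the path $J^n_t=X^{\chi(t)}_t$, $t<\tau_\infty$. It agrees with $H^{\chi(t)}_t$ on $[0,t]$.

\subsection{Conditioned Brownian motion}

Let $\lambda>0$ be the first Dirichlet eigenvalue of $-\frac12\Delta$ in $\Lambda$, and let $\vphi>0$ be its eigenfunction, with $\int_\Lambda\vphi=1$. The function $\vphi$ is bounded and continuous, and
\begin{equation}\label{eq:eigen}
\E_x(\vphi(B_t);\tau>t)=e^{-\lambda t}\vphi(x).
\end{equation}
For a probability measure $\mu$ on $\Lambda$, let $\wh\P^\mu$ be the law of Brownian motion conditioned to stay in $\Lambda$ forever (see \cite{Pin}), with initial distribution $\vphi\,d\mu/\mu(\vphi)$. That is, for bounded measurable $f$ on $C[0,t]$,
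\begin{equation}\label{eq:Q}
\wh\E^\mu f=\frac{e^{\lambda t}}{\mu(\vphi)}\int_\Lambda\E_x\big(f(B)\vphi(B_t);\tau>t\big)\,\mu(dx).
\end{equation}
We write $\wh\E^x$ when $\mu=\delta_x$. For $\x\in\Lambda^n$ and $D\subset[n]$, let
\[
\Phi(\x)=\frac1n\sum_i\vphi(x_i),\qquad
w_i(\x)=\frac{\vphi(x_i)}{n\Phi(\x)},\qquad
w_D(\x)=\sum_{i\in D}w_i(\x).
\]
Then $\wh\E^{\mu_n}f=\sum_iw_i(\x)\wh\E^{x_i}f$.

Let $p_t(x,y)$ be the transition density of Brownian motion killed on leaving $\Lambda$. Bounded Lipschitz domains are intrinsically ultracontractive, which means the following.

\begin{theorem}[\cite{DS}; see also \cite{Ban}]\label{thm:IU}
For every $t>0$ there exist $0<a\leq b<\infty$ such that
\[
a\,\vphi(x)\vphi(y)\leq p_t(x,y)\leq b\,\vphi(x)\vphi(y),\qquad x,y\in\Lambda.
\]
\end{theorem}

From now on $a$ and $b$ are the constants for $t=1$. Integration in $y$ gives
\begin{equation}\label{eq:surv}
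a\vphi(x)\leq s(x):=\P_x(\tau>1)\leq b\vphi(x).
\end{equation}

\subsection{Renewals}

For an integer $m\geq0$, \emph{block} $m$ is the time interval $(m,m+1]$. Let $V^i_m$ be independent uniform variables on $[0,1]$, independent of the particle system. Particle $i$ is \emph{renewed} in block $m$ if $\tau_\infty>m+1$, the particle neither jumps nor is a target during the block, and
\begin{equation}\label{eq:test}
V^i_m\leq\frac{a\,\vphi(X^i_m)\vphi(X^i_{m+1})}{p_1(X^i_m,X^i_{m+1})}.
\end{equation}
The right side is at most 1 by Theorem \ref{thm:IU}. Let $S_m$ be the set of particles renewed in block $m$. Let $N_m$ be the number of jumps in the block, with $N_m=\infty$ if $\tau_\infty\leq m+1$, and put
\[
Z_m=(1-1/n)^{N_m}.
\]
Every product containing the factor $Z_m$ is taken to be $0$ when $N_m=\infty$.

Let $\calF_m$ be generated by the trajectories, jumps and targets up to time $m$, together with the variables $V^i_l$, $l<m$. Given $\calF_m$, on $\{\tau_\infty>m\}$, the system after time $m$ has law $\P_{\X_m}$.

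\section{Convergence of spines}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $\Lambda$ be a bounded Lipschitz domain.

(i) Suppose that the initial empirical measures $\mu_n$ converge weakly (in probability, if they are random) to a probability measure $\mu$ on $\Lambda$. Then, for every $t>0$ and every bounded continuous $f$ on $C[0,t]$,
\[
\lim_{n\to\infty}\E\big(f(J^n);\tau_\infty>t\big)=\wh\E^\mu f.
\]
In particular, when the lifetimes $\tau_\infty$ are a.s.\ infinite, the laws of $\{J^n_t,t\geq0\}$ converge weakly to $\wh\P^\mu$.

(ii) For all $t,\kappa>0$ there is $C=C(\Lambda,t,\kappa)$ such that, for all $n\geq2$, all $\x\in\Lambda^n$ with $\Phi(\x)\geq\kappa$, and all measurable $f:C[0,t]\to[0,1]$,
\begin{equation}\label{eq:rate}
\Big|\E_\x\big(f(J^n);\tau_\infty>t\big)-\wh\E^{\mu_n}f\Big|\leq\frac{C\log n}{\sqrt n}.
\end{equation}
\end{theorem}

\begin{remark}
(i) The main theorem of \cite{BE} is the last assertion of part (i), for Lipschitz constant less than 1 and measures $\mu_n$ supported in a fixed compact subset of $\Lambda$. The bound on the Lipschitz constant serves there to guarantee that $\tau_\infty=\infty$. An extension to all bounded Lipschitz domains is suggested in \cite{BE}, without proof.

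(ii) The choice $f\equiv1$ shows that $\P(\tau_\infty\leq t)\to0$, so the restriction to $\{\tau_\infty>t\}$ is immaterial in the limit.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We prove (ii) in Steps 1--3, using Lemmas \ref{lem:exch} and \ref{lem:block}, and deduce (i) in Step 4.

By Brownian scaling we may take $t=1$. We may also assume that $n$ is large and that $\kappa\leq e^{-\lambda}/(2b)$. Constants $C$, and those implicit in $O(\cdot)$, depend only on $\Lambda$ and $\kappa$. Let
\begin{equation}\label{eq:delta}
\delta=\tfrac14\min\big(1,\ a^3\kappa^2\|\vphi\|_2^2\big),\qquad M=1+\lceil 2\delta^{-1}\log n\rceil,
\end{equation}
and
\begin{equation}\label{eq:G}
G_m=\big\{\tau_\infty>m+1,\ \ \Phi(\X_{m+1})\geq\kappa,\ \ Z_m\Phi(\X_{m+1})\geq(1-\delta)e^{-\lambda}\Phi(\X_m)\big\}.
\end{equation}
Put $\Gamma_m=G_0\cap\dots\cap G_{m-1}\in\calF_m$, where $\Gamma_0$ is the sure event. On $\Gamma_m$ we have $\Phi(\X_m)\geq\kappa$, so Lemma \ref{lem:block} applies to block $m$, conditionally on $\calF_m$. Part (i) of that lemma gives
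\begin{equation}\label{eq:bad}
\P(\Gamma_{M+1}^c)\leq CM/n.
\end{equation}
Let $L$ be the largest $m\in\{1,\dots,M\}$ such that $\chi(m)\in S_m$, and let $L=0$ if there is no such $m$. The condition $\chi(m)\in S_m$ is understood to fail when $\tau_\infty\leq m+1$.

\medskip
\emph{Step 1: the spine is renewed.}
Let $D_1=[n]$. Let $D_{m+1}$ consist of the particles at time $m+1$ which are not in $S_m$ and whose ancestors at time $m$ are in $D_m$. By the first bound in Lemma \ref{lem:block}(iv) and induction,
\[
\E\big(w_{D_M}(\X_M);\Gamma_M\big)\leq(1-\delta)^{M-1}\leq n^{-2}.
\]
The second bound then gives $\P(D_{M+1}\neq\emptyset,\ \Gamma_{M+1})\leq C/n$. If $\Gamma_{M+1}$ holds and $L=0$, then $\chi(M+1)\in D_{M+1}$. Hence, by \eqref{eq:bad},
\begin{equation}\label{eq:L0}
\P(L=0)\leq CM/n.
\end{equation}

\medskip
\emph{Step 2: at its last renewal the spine is uniform among the renewed particles.}
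For $1\leq m\leq M$, on $\{\tau_\infty>m\}$, put $\theta^i_m=f(H^i_m)$. Let $\bar\theta_m$ be the average of $\theta^i_m$ over $i\in S_m$, with $\bar\theta_m=0$ if $S_m$ is empty. We will show that
\begin{equation}\label{eq:key}
\E\big(f(J^n);L=m\big)=\E\big(\bar\theta_m;L=m\big).
\end{equation}
For $\y\in\Lambda^n$, let
\[
r_i(\y)=\P_\y\big(\chi(0)=i,\ \chi(l)\notin S_l\text{ for }0\leq l<M-m\big).
\]
If $i\in S_m$, then particle $i$ is its own only descendant at time $m+1$, so $\chi(m)=i$ if and only if $\chi(m+1)=i$. The Markov property at time $m+1$ therefore yields
\[
\pi_i:=\P\big(L=m,\ \chi(m)=i\mid\calF_m,S_m\big)
=\bone_{\{i\in S_m\}}\,\E\big(r_i(\X_{m+1})\mid\calF_m,S_m\big).
\]
The dynamics are symmetric in the labels, so $r_i(\y)=r_j(\y')$ when $\y'$ is obtained from $\y$ by exchanging coordinates $i$ and $j$. By Lemma \ref{lem:exch}, this exchange preserves the conditional law of $\X_{m+1}$ given $\calF_m$ and $S_m$, provided that $i,j\in S_m$. Thus $\pi_i$ has the same value for all $i\in S_m$, and it vanishes for $i\notin S_m$. On $\{\chi(m)=i\}$ we have $f(J^n)=\theta^i_m$, and $\theta^i_m$ is $\calF_m$-measurable. Hence
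\[
\E\big(f(J^n);L=m\big)=\E\sum_i\theta^i_m\pi_i=\E\Big(\bar\theta_m\sum_i\pi_i\Big)=\E\big(\bar\theta_m;L=m\big).
\]

\medskip
\emph{Step 3: averaging.}
Let $\Theta_0=\wh\E^{\mu_n}f$, and let $\Theta_m=\sum_iw_i(\X_m)\theta^i_m$ for $m\geq1$. Apply Lemma \ref{lem:block}(ii) to block $0$ with $g_i=f$, and to block $m\geq1$ with the constant functions $g_i\equiv\theta^i_m$. Apply Lemma \ref{lem:block}(iii) to block $m\geq1$ with $\theta_i=\theta^i_m$. We obtain
\[
\E\big(|\Theta_{m+1}-\Theta_m|;\Gamma_{m+1}\big)\leq\frac C{\sqrt n}\quad(0\leq m<M),\qquad
\E\big(|\bar\theta_m-\Theta_m|;\Gamma_m\big)\leq\frac C{\sqrt n}\quad(1\leq m\leq M).
\]
Since $f$, $\bar\theta_m$ and $\Theta_m$ take values in $[0,1]$, it follows from \eqref{eq:key} that the left side of \eqref{eq:rate} is at most
\begin{align*}
&\P(L=0)+\sum_{m=1}^M\E\big(|\bar\theta_m-\Theta_0|;L=m\big)\\
&\quad\leq\P(L=0)+\P(\Gamma_{M+1}^c)+\sum_{m=1}^M\E\big(|\bar\theta_m-\Theta_m|;\Gamma_m\big)
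+\sum_{m=0}^{M-1}\E\big(|\Theta_{m+1}-\Theta_m|;\Gamma_{m+1}\big).
\end{align*}
By \eqref{eq:bad} and \eqref{eq:L0}, this is at most $CM/\sqrt n$. Part (ii) is proved.

\medskip
\emph{Step 4: weak convergence.}
We may assume that the continuous function $f$ has values in $[0,1]$. If $W$ is Brownian motion starting from $0$, then
\[
h_f(x):=\vphi(x)\wh\E^xf=e^{\lambda t}\,\E\big(f(x+W)\vphi(x+W_t);\ x+W_u\in\Lambda\text{ for all }u\leq t\big).
\]
For a fixed path $W$, the last condition defines an open set of points $x$. Hence $h_f$ is lower semicontinuous, by Fatou's lemma. So is $h_{1-f}=\vphi-h_f$, and therefore $h_f$ is continuous and bounded on $\Lambda$. It follows that, in probability, $\mu_n(\vphi)\to\mu(\vphi)>0$ and
\[
\wh\E^{\mu_n}f=\mu_n(h_f)/\mu_n(\vphi)\to\wh\E^\mu f.
\]
Now condition on $\X_0$ and apply (ii) with $\kappa=\mu(\vphi)/2$. This proves the first assertion of (i). The second follows because weak convergence in $C[0,t]$ for every $t$ implies weak convergence in $C[0,\infty)$.
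\end{proof}

\section{Estimates}\label{sec:est}

This section concerns block $0$ only, under $\P_\x$. We write $S,N,Z,G$ for $S_0,N_0,Z_0,G_0$. The ancestor at time $0$ of particle $k$ at time $1$ is denoted by $\alpha(k)$. Let $\bar s=\frac1n\sum_is(x_i)$.

\subsection{Mean and variance}

\begin{lemma}\label{lem:mv}
Let $n\geq2$ and $\x\in\Lambda^n$, and let $g_1,\dots,g_n:C[0,1]\to[0,1]$ be measurable. Then $\Sigma=Z\sum_kg_{\alpha(k)}(H^k_1)$ satisfies
\[
\E\Sigma=\sum_i\E_{x_i}\big(g_i(B);\tau>1\big),\qquad\Var\Sigma\leq n.
\]
In particular, $\E Z=\bar s$ and $\Var Z\leq1/n$.
\end{lemma}

\begin{proof}
For $t\leq1$ with $t<\tau_\infty$, give particle $k$ the value
\[
y_k(t)=\E\big(g_i(B)\bone_{\{\tau>1\}}\bigm| B|_{[0,t]}=H^k_t\big)\in[0,1],
\]
where $i$ is its ancestor at time $0$. The expectation is computed by prolonging $H^k_t$ with an independent Brownian motion. A particle that has reached $\partial\Lambda$ has value $0$, and its jump gives it the value of its target. Let
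\[
Y=\sum_ky_k,\qquad R=n+\sum_{k\neq l}y_ky_l=Y^2+\sum_k(1-y_k^2),
\]
so that $Y^2\leq R\leq Y^2+n$. Let $z(t)=(1-1/n)^j$ for $\tau_j\leq t<\tau_{j+1}$, and let $\rho_j=\tau_j\wedge1$.

Condition on the history up to $\rho_j$. Until $\rho_{j+1}$ the particles move as independent Brownian motions, and $y_k$ is the conditional expectation of a bounded functional of the $k$-th motion. By independence and the strong Markov property, each $y_k$ and each product $y_ky_l$, $k\neq l$, keeps its conditional expectation up to time $\rho_{j+1}$, before any jump at that time is made. The same is then true of $Y$ and $R$.

At a jump, a zero value is replaced by a copy $y$ of a uniformly chosen one of the other $n-1$ values. Thus $Y$ increases by $y$, and $R$ increases by $2yY$, where $y$ has conditional mean $Y/(n-1)$. At the same time $z$ is multiplied by $1-1/n$. We have
\[
\Big(1-\frac1n\Big)\Big(Y+\frac Y{n-1}\Big)=Y,\qquad
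\Big(1-\frac1n\Big)^2\Big(R+\frac{2Y^2}{n-1}\Big)\leq\Big(1-\frac1{n^2}\Big)R\leq R.
\]
Hence, along the times $\rho_j$, the process $zY$ is a bounded martingale and $z^2R$ is a supermartingale. The martingale converges to $\Sigma$. This is also true on $\{\tau_\infty\leq1\}$, where $z(\rho_j)\to0$. Therefore $\E\Sigma=Y(0)$ and $\E\Sigma^2\leq R(0)\leq Y(0)^2+n$. For the last assertion take $g_i\equiv1$.
\end{proof}

\subsection{Renewed particles}

\begin{lemma}\label{lem:exch}
Let $A\subset[n]$ be nonempty, with $\P(S=A)>0$. Given $S=A$, the positions $X^i_1$, $i\in A$, are independent with density $\vphi$, and they are independent of $(X^j_1)_{j\notin A}$.
\end{lemma}

\begin{proof}
For $i\in A$, let $T_i$ be the event that the path $x_i+W^i$ stays in $\Lambda$ on $[0,1]$ and that \eqref{eq:test} holds for its endpoints and the variable $V^i_0$. Then
\begin{equation}\label{eq:T}
\P\big(T_i,\ x_i+W^i_1\in dy\big)=a\,\vphi(x_i)\,\vphi(y)\,dy.
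\end{equation}
Let the particles outside $A$ evolve on their own, using their Brownian motions $W^j$ and targets $U^j_l$, and stop them if one of them draws a target in $A$. Let $K_A$ be the event that this auxiliary system reaches time 1 without being stopped, after finitely many jumps. The auxiliary system agrees with the original one until a particle in $A$ hits $\partial\Lambda$ or is drawn as a target. Therefore
\begin{equation}\label{eq:split}
\{A\subset S\}=K_A\cap\bigcap_{i\in A}T_i.
\end{equation}
On this event $X^i_1=x_i+W^i_1$ for $i\in A$, while $S\setminus A$ and $(X^j_1)_{j\notin A}$ are determined by the auxiliary system and the variables $V^j_0$, $j\notin A$. These latter objects and the pairs $(W^i,V^i_0)$, $i\in A$, are jointly independent. The lemma now follows from \eqref{eq:T}.
\end{proof}

\begin{lemma}\label{lem:mom}
Uniformly in $n\geq4$, $\x\in\Lambda^n$ and $i\neq j$,
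\begin{align}
\P(i\in S)&=a\,\vphi(x_i)\big(\bar s+O(1/n)\big),\label{eq:m1}\\
\P(i,j\in S)&=a^2\vphi(x_i)\vphi(x_j)\big(\bar s^{\,2}+O(1/n)\big),\label{eq:m2}\\
\E\big(Z\vphi(X^i_1);i\in S\big)&=a\,\|\vphi\|_2^2\,\vphi(x_i)\big(\bar s^{\,2}+O(1/n)\big).\label{eq:m3}
\end{align}
\end{lemma}

\begin{proof}
Let $A=\{i\}$ for \eqref{eq:m1} and \eqref{eq:m3}, and $A=\{i,j\}$ for \eqref{eq:m2}. Put $k=|A|$. Let $N'$ be the number of jumps in block $0$ of a Fleming-Viot process with $n-k$ particles starting from $(x_l)_{l\notin A}$.

In the auxiliary system of the previous proof, each target avoids $A$ with probability $1-k/(n-1)$. Given that it does, it is uniform among the other particles outside $A$. So the probability that $K_A$ occurs with exactly $l$ jumps is $(1-k/(n-1))^l\,\P(N'=l)$. By \eqref{eq:T} and \eqref{eq:split}, the three left sides are, respectively,
\[
a\vphi(x_i)\,\E\Big(1-\frac1{n-1}\Big)^{N'},\quad
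a^2\vphi(x_i)\vphi(x_j)\,\E\Big(1-\frac2{n-1}\Big)^{N'},\quad
a\|\vphi\|_2^2\vphi(x_i)\,\E\Big(1-\frac2n\Big)^{N'}.
\]
In the last one we used $(1-\frac1n)(1-\frac1{n-1})=1-\frac2n$.

By Lemma \ref{lem:mv} for $n-k$ particles, $Z'=(1-1/(n-k))^{N'}$ has mean $\bar s+O(1/n)$ and variance $O(1/n)$. This proves \eqref{eq:m1}. In the other two expectations the base differs from $(1-1/(n-k))^2$ by $O(n^{-2})$. For $u,v\in[0,1-1/n]$ and every $l\geq1$,
\[
|u^l-v^l|\leq|u-v|\,l(1-1/n)^{l-1}\leq n|u-v|.
\]
Hence both expectations equal $\E(Z'^2)+O(1/n)=\bar s^{\,2}+O(1/n)$.
\end{proof}

\subsection{One block}

Recall that $\kappa\leq e^{-\lambda}/(2b)$, and that $\delta$ and $G=G_0$ are defined in \eqref{eq:delta} and \eqref{eq:G}.

\begin{lemma}\label{lem:block}
There exist $C$ and $n_0$, depending only on $\Lambda$ and $\kappa$, such that the following hold whenever $n\geq n_0$ and $\Phi(\x)\geq\kappa$.

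(i) $\P(G^c)\leq C/n$.

(ii) For measurable $g_1,\dots,g_n:C[0,1]\to[0,1]$,
\[
\E\Big(\Big|\sum_kw_k(\X_1)\,g_{\alpha(k)}(H^k_1)-\sum_iw_i(\x)\,\wh\E^{x_i}g_i\Big|;G\Big)\leq\frac C{\sqrt n}.
\]

(iii) For $\theta_1,\dots,\theta_n\in[0,1]$, with the convention $0/0=0$,
\[
\E\Big|\frac{\sum_{i\in S}\theta_i}{|S|}-\sum_iw_i(\x)\theta_i\Big|\leq\frac C{\sqrt n}.
\]

(iv) For $D\subset[n]$ and $D'=\{k:\alpha(k)\in D\}\setminus S$,
\[
\E\big(w_{D'}(\X_1);G\big)\leq(1-\delta)\,w_D(\x),\qquad
\P(D'\neq\emptyset,\ G)\leq Cn\,w_D(\x).
\]
\end{lemma}

\begin{proof}
(i) By Lemma \ref{lem:mv}, \eqref{eq:eigen} and \eqref{eq:surv}, the variables $Z\Phi(\X_1)$ and $Z$ have means $e^{-\lambda}\Phi(\x)$ and $\bar s\leq b\Phi(\x)$, and their variances are $O(1/n)$. By Chebyshev's inequality, outside an event of probability $C/n$,
\[
Z\Phi(\X_1)\geq(1-\delta)e^{-\lambda}\Phi(\x),\qquad Z\leq\tfrac32\,b\,\Phi(\x).
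\]
The first inequality forces $\tau_\infty>1$. Since $\delta\leq1/4$, the two together give $\Phi(\X_1)\geq e^{-\lambda}/(2b)\geq\kappa$.

(ii) If $0\leq\xi\leq\eta$, $u\geq0$ and $v>0$, then, with $0/0=0$,
\begin{equation}\label{eq:ratio}
\Big|\frac\xi\eta-\frac uv\Big|\leq\frac{|\xi-u|+|\eta-v|}v.
\end{equation}
Take $\xi=Z\sum_k\vphi(X^k_1)g_{\alpha(k)}(H^k_1)$ and $\eta=Z\sum_k\vphi(X^k_1)$, and let $u$ and $v$ be their means. By Lemma \ref{lem:mv} and \eqref{eq:Q}, we have $u/v=\sum_iw_i(\x)\wh\E^{x_i}g_i$ and $v\geq e^{-\lambda}\kappa n$, and both variances are $O(n)$. Since $\eta>0$ on $G$, the claim follows from \eqref{eq:ratio}.

(iii) Let $I_i=\bone_{\{i\in S\}}-a\bar s\,\vphi(x_i)$. These variables are uniformly bounded, and \eqref{eq:m1} and \eqref{eq:m2} show that $\E(I_iI_j)=O(1/n)$ for $i\neq j$. Therefore $\E(\sum_i\theta_iI_i)^2\leq Cn$ and $\E(\sum_iI_i)^2\leq Cn$. Now apply \eqref{eq:ratio} with
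\[
\xi=\sum_{i\in S}\theta_i,\qquad\eta=|S|,\qquad u=a\bar s\sum_i\theta_i\vphi(x_i),\qquad v=a\bar s\sum_i\vphi(x_i).
\]
By \eqref{eq:surv}, $\bar s\geq a\kappa$, so $v\geq a^2\kappa^2n$.

(iv) Since $\bar s\geq a\kappa$, it follows from \eqref{eq:m3} and \eqref{eq:delta} that $\E(Z\vphi(X^i_1);i\in S)\geq2\delta\vphi(x_i)$ for large $n$. A renewed particle is its own ancestor, so the set of descendants of $D$ is the disjoint union of $D'$ and $D\cap S$. Lemma \ref{lem:mv} and \eqref{eq:eigen} give
\[
\E\Big(Z\sum_{k\in D'}\vphi(X^k_1)\Big)\leq(e^{-\lambda}-2\delta)\sum_{i\in D}\vphi(x_i)
\leq(1-\delta)^2e^{-\lambda}\,n\Phi(\x)\,w_D(\x).
\]
On $G$, the variable under the expectation equals $nZ\Phi(\X_1)\,w_{D'}(\X_1)$, which is at least $(1-\delta)e^{-\lambda}\,n\Phi(\x)\,w_{D'}(\X_1)$. This proves the first bound.

On $G$ we also have $Z\geq(1-\delta)e^{-\lambda}\kappa/\|\vphi\|_\infty$. By Lemma \ref{lem:mv} and \eqref{eq:surv},
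\[
\P(D'\neq\emptyset,\ G)\leq C\,\E(Z|D'|)\leq C\sum_{i\in D}s(x_i)\leq Cb\,\|\vphi\|_\infty\,n\,w_D(\x).\qedhere
\]
\end{proof}

\section{A generalization}\label{sec:general}

The proof of \eqref{eq:rate} uses very little about Brownian motion. The hypotheses below are of the type introduced by Champagnat and Villemonais \cite{CV} in the study of quasi-stationary distributions.

\begin{proposition}\label{prop:general}
Let $B$ be a time-homogeneous strong Markov process with c\`adl\`ag paths in a Polish space, absorbed at its exit time $\tau$ from a Borel set $\Lambda$. Suppose that, from every starting point in $\Lambda$, the time $\tau$ is a.s.\ positive and finite and has no atoms. Suppose also that there are constants $t,\lambda,a,b>0$, a measurable function $\vphi:\Lambda\to(0,\infty)$ and a probability measure $\nu$ on $\Lambda$ such that, for all $x\in\Lambda$, \eqref{eq:eigen} holds and
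\[
\P_x(B_t\in\cdot\,,\ \tau>t)\geq a\vphi(x)\,\nu(\cdot),\qquad\P_x(\tau>t)\leq b\vphi(x).
\]
Then Theorem \ref{thm:main}(ii) holds for this $t$ and all measurable $[0,1]$-valued functions $f$ of the path on $[0,t]$, with $\wh\E^{\mu_n}$ defined by \eqref{eq:Q} and $C$ depending only on the process, $t$ and $\kappa$.
\end{proposition}

\begin{proof}
Use blocks of length $t$, and replace $e^{-\lambda}$ by $e^{-\lambda t}$. The hypotheses give \eqref{eq:surv} at time $t$, and hence $\vphi\leq1/a$. Replace $W^i$ by an independent source of randomness from which particle $i$ generates the successive pieces of its trajectory. In \eqref{eq:test}, use a jointly measurable version of the density of $a\vphi(x)\nu$ with respect to $\P_x(B_t\in\cdot\,,\ \tau>t)$. Then \eqref{eq:T} holds with $\nu(dy)$ in place of $\vphi(y)\,dy$, and $\|\vphi\|_2^2$ becomes $\nu(\vphi)$. With these substitutions, Section \ref{sec:est} and Steps 1--3 of the proof of Theorem \ref{thm:main} apply unchanged.
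\end{proof}

The hypotheses hold for every $t>0$ if $B$ is Brownian motion in a bounded intrinsically ultracontractive domain. They also hold for every $t>0$ if $B$ is an irreducible killed Markov chain on a finite set, which is the setting of \cite{BB}.

\end{document}
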